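\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\declaretheorem[numberlike=equation]{theorem}
\declaretheorem[numberlike=equation]{lemma}
\declaretheorem[numberlike=equation]{corollary}
\declaretheorem[numberlike=equation]{definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathop{\mathbb{E}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mcsp}{\textsf{Max-CSP}}
\newcommand{\mon}{\textsf{MON}}
\newcommand{\wmon}{\textsf{WMON}}
\newcommand{\val}{\textsf{val}}
\newcommand{\bern}{\mathsf{Bern}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veca}{\mathbf{a}}
\newcommand{\vecb}{\mathbf{b}}
\newcommand{\vecc}{\mathbf{c}}
\newcommand{\vecx}{\mathbf{x}}
\newcommand{\vecz}{\mathbf{z}}
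\newcommand{\vecmu}{\boldsymbol{\mu}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sketching Approximation Resistance of Monarchy Predicates:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The monarchy predicate on $k$ Boolean variables follows its first variable unless all the others disagree with it. Chou, Golovnev, Shahrasbi, Sudan, and Velusamy (APPROX 2022) proved that for every $k\geq5$, the associated constraint satisfaction problem cannot be non-trivially approximated by sketching algorithms in $o(\sqrt n)$ space. We give a one-page proof that treats all $k\ge 5$ at once. Like the original, it starts from the sketching dichotomy of Chou, Golovnev, Sudan, and Velusamy, which asks for two distributions with equal marginals. We show that the harder of the two can be written down by completing a square, whenever the vector of marginals is orthogonal to the Chow parameters and has length at most~$1$. The same viewpoint gives short proofs of the two accompanying approximability theorems, and yields new approximation resistant weak monarchies.
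\end{abstract}

\section{Introduction}
This paper concerns sketching algorithms for constraint satisfaction problems (CSPs) whose constraints are weighted votes among Boolean literals. We first recall the setting.

\paragraph{CSPs:} Fix a predicate $f:\{-1,1\}^k\to\{0,1\}$. An instance $\Psi$ of $\mcsp(f)$ is a list of constraints on $n$ Boolean variables, each applying $f$ to literals of $k$ distinct variables. Its value $\val_\Psi$ is the largest fraction of the constraints that one assignment satisfies. The problem $(\gamma,\beta)$-$\mcsp(f)$ is to distinguish $\val_\Psi\geq\gamma$ from $\val_\Psi<\beta$.

\paragraph{Sketching algorithms:} A streaming algorithm reads the constraints one by one, keeps a small state, and must answer correctly with probability at least $2/3$. It is a sketching algorithm if, once its randomness is fixed, its state on a concatenation of two streams is a function of its states on the two parts.

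\paragraph{Approximability and approximation resistance:} Let $\rho(f)$ be the fraction of inputs that satisfy $f$. A random assignment shows that $\val_\Psi\geq\rho(f)$ for all $\Psi$. We call $\mcsp(f)$ \emph{sketching approximable} in space $s(n)$ if, for some $\eps>0$, a sketching algorithm solves $(1-\eps,\rho(f)+\eps)$-$\mcsp(f)$ in that space. We call it \emph{sketching approximation resistant to space $o(\sqrt n)$} if, for all $\eps>0$, every sketching algorithm for $(1,\rho(f)+\eps)$-$\mcsp(f)$ uses $\Omega(\sqrt n)$ space.

\subsection{Motivation and related work}
Following work on individual problems~\cite{KKS15,GVV17,CGV20}, Chou, Golovnev, Sudan, and Velusamy~\cite{CGSV22,CGSV24} proved a dichotomy for the sketching complexity of all CSPs. By their criterion, $\mcsp(f)$ is resistant exactly when a ``Yes'' distribution and a ``No'' distribution on $\{-1,1\}^k$ have the same marginals. The criterion does not say how to find such a pair. The only resistant Boolean predicates known in~\cite{CGSV22} were those that support one-wise independence, meaning that some distribution on $f^{-1}(1)$ has uniform marginals.

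The first examples beyond these were the monarchy predicates, found by Chou, Golovnev, Shahrasbi, Sudan, and Velusamy~\cite{CGSSV22}. Their proof specifies the No distribution through differences of binomial coefficients and verifies it with a combinatorial identity and binomial estimates. It has separate constructions for $k=5$, for even $k>5$, and for odd $k>5$. The authors remark that they have little intuition for the argument and see no way to extend it.

We know of no other proof. Singer, Tulsiani, and Velusamy~\cite{STV25} later derived sketching lower bounds from integrality gaps of the basic linear program. That route is closed here because, as they point out, linear programming does approximate monarchy. Singer~\cite{Sin25} conjectures that the lower bound for monarchy extends to all single-pass streaming algorithms; we do not address this conjecture.

\subsection{Main results}
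We work with the following class of predicates.

\begin{definition}[Balanced linear threshold function]
A balanced LTF is a predicate of the form $f(\vecx)=\one[\sum_i w_ix_i>0]$, where $\sum_i w_ix_i\neq0$ for all $\vecx\in\{-1,1\}^k$.
\end{definition}

The monarchy predicate $\mon_k$ is the balanced LTF with weights $(k-2,1,\ldots,1)$. Our main contribution is a new proof of the following theorem.

\begin{restatable}[{\cite{CGSSV22}}]{theorem}{thmmain}\label{thm:main}
$\mcsp(\mon_k)$ is sketching approximation resistant to space $o(\sqrt n)$ for all $k\geq5$.
\end{restatable}

The idea is as follows. For a balanced LTF, the No condition depends only on the odd-degree moments of the distribution. So we take the product distribution with the desired marginals $\vecmu$, whose density is $\prod_i(1+\mu_ix_i)$, and discard all terms of degree at least~$3$. What remains is half a square plus a constant, and is still a density if $\|\vecmu\|_2\leq1$. Its only nonzero odd moments are the marginals, so the No condition becomes a single linear equation in $\vecmu$. For monarchy, solving this equation and bounding $\|\vecmu\|_2$ take one line each. The only outside result we use is the dichotomy, which is also the starting point of~\cite{CGSSV22}.

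The same linear equation is necessary for the No condition. This gives a short proof of a second result of~\cite{CGSSV22}, which shows that Theorem~\ref{thm:main} cannot start earlier.

\begin{restatable}[{\cite{CGSSV22}}]{theorem}{thmfour}\label{thm:four}
If $f$ is a balanced LTF of arity at most $4$, then $\mcsp(f)$ is sketching approximable in $O(\log n)$ space.
\end{restatable}

Finally, the method applies to the weak monarchies $\wmon_{k,j}$, which have weights $(j,1,\ldots,1)$. These were shown in~\cite{CGSSV22} to be approximable for $k\geq7j^3$. We recover this, and show that the cubic dependence on $j$ is necessary. To our knowledge, part~(ii) below is new for $j<k-2$.

\begin{restatable}{theorem}{thmweak}\label{thm:weak}
Let $2\leq j\leq k-2$ with $k+j$ even. Then $\mcsp(\wmon_{k,j})$ is (i) sketching approximable in $O(\log n)$ space if $k\geq j^3$, and (ii) sketching approximation resistant to space $o(\sqrt n)$ if $k\leq j^3/12$.
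\end{restatable}

\paragraph{Comparison to the polynomial time regime.} The use of Chow parameters for CSPs comes from polynomial time algorithms. Hast~\cite{Has05} showed that a predicate is approximable if its linear Fourier part is positive on all satisfying assignments, and \cite{CGSSV22} carried this over to sketching. Cheraghchi, H{\aa}stad, Isaksson, and Svensson~\cite{CHIS12} studied LTFs with this property and gave a sufficient condition for it in terms of the cubes of the weights, which anticipates the scale $k\approx j^3$ above. Our key lemma is a partial converse to Hast's condition for sketching. Its conclusion has no analogue in polynomial time, where monarchy is approximable~\cite{ABM10}.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} fixes notation and states the dichotomy. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:further}, which is not needed for it, proves Theorems~\ref{thm:four} and~\ref{thm:weak}.

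\section{Preliminaries}\label{sec:prelim}
Vectors are set in boldface, and $\odot$ is the coordinatewise product. A sample of $\bern(p)$ is $1$ with probability $p$ and $-1$ otherwise. The symbol $\Exp_\vecx$ denotes expectation over uniform $\vecx\in\{-1,1\}^k$. The marginals of a distribution $\cD$ on $\{-1,1\}^k$ are the vector $\Exp_{\vecb\sim\cD}[\vecb]\in\R^k$.

\subsection{The criterion of~\texorpdfstring{\cite{CGSV22}}{[CGSV22]}}
\begin{definition}[{\cite[Definitions 2.1 and 2.2]{CGSV22}}]
Let $f:\{-1,1\}^k\to\{0,1\}$. The set $K^Y_1(f)$ consists of the marginals of the distributions supported on $f^{-1}(1)$. The set $K^N_\beta(f)$ consists of the marginals of the distributions $\cD$ such that
\begin{equation}\label{eq:no}
\Exp_{\vecb\sim\cD}\ \Exp_{\veca\sim\bern(p)^k}[f(\vecb\odot\veca)]\leq\beta\qquad\text{for all }p\in[0,1].
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 2.3 and the proof of Corollary 1.2]{CGSV22}}]\label{thm:cgsv}
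Let $f:\{-1,1\}^k\to\{0,1\}$. If $K^Y_1(f)$ and $K^N_{\rho(f)}(f)$ intersect, then $\mcsp(f)$ is sketching approximation resistant to space $o(\sqrt n)$. Otherwise it is sketching approximable in $O(\log n)$ space.
\end{theorem}

\subsection{Monarchies and Chow parameters}
\begin{definition}
For $k+j$ even, $\wmon_{k,j}(\vecx)=\one[jx_1+x_2+\cdots+x_k>0]$, and $\mon_k=\wmon_{k,k-2}$. We call $x_1$ the president and $x_2,\ldots,x_k$ the citizens.
\end{definition}

\begin{definition}
The Chow vector of $f:\{-1,1\}^k\to\{0,1\}$ is $\vecc(f)=\Exp_\vecx[f(\vecx)\,\vecx]\in\R^k$. Its entries are the degree-$1$ Fourier coefficients of $f$.
\end{definition}

We call $f$ \emph{odd} if $f(-\vecx)=1-f(\vecx)$ for all $\vecx$. Balanced LTFs are odd, and odd predicates have $\rho(f)=1/2$.

\section{Approximation resistance of monarchy functions}\label{sec:main}
By Theorem~\ref{thm:cgsv}, we need a point in $K^Y_1(\mon_k)\cap K^N_{1/2}(\mon_k)$. The following lemma, proved in Section~\ref{sec:ball}, takes care of the second set.

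\begin{lemma}\label{lem:ball}
Let $f:\{-1,1\}^k\to\{0,1\}$ be odd. If $\vecmu\in\R^k$ satisfies $\ip{\vecmu}{\vecc(f)}=0$ and $\|\vecmu\|_2\leq1$, then $\vecmu\in K^N_{1/2}(f)$.
\end{lemma}

We first deduce the theorem. The description of $\mon_k$ as a modified dictator and the family from which we pick the Yes distribution both appear in~\cite{CGSSV22}.

\thmmain*
\begin{proof}
Let $d=k-1$ be the number of citizens, and let $\vecz=(-1,1,\ldots,1)$. The president is overruled only at $\pm\vecz$, so $\mon_k(\vecx)=\frac{1+x_1}{2}+\one[\vecx=\vecz]-\one[\vecx=-\vecz]$. Hence
\begin{equation}\label{eq:chow}
\vecc(\mon_k)=(\tfrac12,0,\ldots,0)+2^{-d}\,\vecz=2^{-d}\,(2^{d-1}-1,1,\ldots,1).
\end{equation}

Put $\theta=1/(2^{d-1}-d)$. Since $d\geq4$, we have $2^{d-1}\geq2d$, and so $0<\theta\leq1/d$. Sample a vote as follows. With probability $(1+\theta)/2$, take $\vecz$. Otherwise, let the president and one uniformly random citizen vote $1$, and everyone else $-1$. Every outcome has $(d-1)x_1+x_2+\cdots+x_k=1$ and thus satisfies $\mon_k$. So the marginals $\vecmu$ lie in $K^Y_1(\mon_k)$, and taking expectations gives
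\[
\vecmu=(-\theta,\nu,\ldots,\nu),\qquad\text{where}\quad d\nu=1+(d-1)\theta .
\]

By~\eqref{eq:chow} and the choice of $\theta$,
\[
2^d\ip{\vecmu}{\vecc(\mon_k)}=-(2^{d-1}-1)\theta+1+(d-1)\theta=0 .
\]
Moreover $\|\vecmu\|_1=1+d\theta\leq2$ and $\theta\leq\nu\leq2/d\leq1/2$, so $\|\vecmu\|_2^2\leq\|\vecmu\|_1\|\vecmu\|_\infty\leq1$. Lemma~\ref{lem:ball} gives $\vecmu\in K^N_{1/2}(\mon_k)$, and Theorem~\ref{thm:cgsv} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ball}}\label{sec:ball}
Truncating a Fourier expansion and certifying positivity with a square are standard devices; here they supply the No distribution.

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Define
\[
\varphi(\vecx)=1+\sum_i\mu_ix_i+\sum_{i<i'}\mu_i\mu_{i'}x_ix_{i'}=\frac{(1+\ip{\vecmu}{\vecx})^2+1-\|\vecmu\|_2^2}{2}.
\]
The first expression shows that $\Exp_\vecx[\varphi(\vecx)]=1$, and the second that $\varphi\geq0$. So $\cD(\vecx)=2^{-k}\varphi(\vecx)$ is a distribution. The constant and quadratic terms of $\varphi$ are unchanged by $\vecx\mapsto-\vecx$. Therefore every $g:\{-1,1\}^k\to\R$ with $g(-\vecx)=-g(\vecx)$ satisfies
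\[
\Exp_{\vecb\sim\cD}[g(\vecb)]=\sum_i\mu_i\,\Exp_\vecx[x_i\,g(\vecx)].
\]
Taking $g$ to be a coordinate shows that $\cD$ has marginals $\vecmu$. Next fix $\veca\in\{-1,1\}^k$. As $f$ is odd, we may take $g(\vecx)=f(\vecx\odot\veca)-\frac12$, for which $\Exp_\vecx[x_i\,g(\vecx)]=a_i\,c_i(f)$. This gives
\[
\Exp_{\vecb\sim\cD}[f(\vecb\odot\veca)]=\frac12+\sum_ia_i\,\mu_i\,c_i(f).
\]
The average of the right side over $\veca\sim\bern(p)^k$ is $\frac12+(2p-1)\ip{\vecmu}{\vecc(f)}=\frac12$, which proves~\eqref{eq:no} with $\beta=1/2$.
\end{proof}

\section{Chow parameters and other threshold functions}\label{sec:further}
In this section we show that the orthogonality assumed in Lemma~\ref{lem:ball} is necessary. We then apply the two directions to LTFs of small arity and to weak monarchies.

\subsection{A converse to Lemma~\ref{lem:ball}}
\begin{lemma}\label{lem:plane}
For every predicate $f$, every $\vecmu\in K^N_{\rho(f)}(f)$ satisfies $\ip{\vecmu}{\vecc(f)}=0$.
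\end{lemma}
\begin{proof}
Let $\cD$ have marginals $\vecmu$ and satisfy~\eqref{eq:no} with $\beta=\rho(f)$. Write $f(\vecx)=\sum_S\widehat f(S)\prod_{i\in S}x_i$. At $p=(1+t)/2$, the left side of~\eqref{eq:no} equals
\[
\sum_S\widehat f(S)\,t^{|S|}\Exp_{\vecb\sim\cD}\Big[\prod_{i\in S}b_i\Big]=\rho(f)+t\ip{\vecmu}{\vecc(f)}+O(t^2).
\]
This is at most $\rho(f)$ for all $t\in[-1,1]$, so the coefficient of $t$ vanishes.
\end{proof}

Together with Theorem~\ref{thm:cgsv}, this gives the sketching version of Hast's condition. It was obtained in~\cite[Section 5]{CGSSV22} by a direct argument, which also provides an explicit approximation ratio.

\begin{corollary}\label{cor:hast}
If $\ip{\vecx}{\vecc(f)}>0$ for all $\vecx\in f^{-1}(1)$, then $\mcsp(f)$ is sketching approximable in $O(\log n)$ space.
\end{corollary}
\begin{proof}
Every $\vecmu\in K^Y_1(f)$ has $\ip{\vecmu}{\vecc(f)}>0$, and hence lies outside $K^N_{\rho(f)}(f)$.
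\end{proof}

\subsection{Balanced LTFs on at most 4 variables}
\thmfour*
\begin{proof}
We begin, as in~\cite{CGSSV22}, by listing the predicates. Permuting and negating inputs, assume $w_1\geq w_2\geq w_3\geq w_4\geq0$, where missing weights are $0$. Since $w_2-w_3+w_4\leq w_1$, the first variable can be overruled only when $x_2=x_3=-x_1$. According to whether this happens for neither, both, or just one of the values of $x_4$, the predicate is the dictator $x_1$, the majority of $x_1,x_2,x_3$, or $\mon_4$.

The first two have Chow vectors $(\frac12,0,0,0)$ and $(\frac14,\frac14,\frac14,0)$, restricted to the variables present, so Corollary~\ref{cor:hast} applies. For $\mon_4$, the formula~\eqref{eq:chow} is still valid and gives $\vecc(\mon_4)=(3,1,1,1)/8$. Every satisfying $\vecx$ has
\[
8\ip{\vecx}{\vecc(\mon_4)}=(2x_1+x_2+x_3+x_4)+x_1\geq0,
\]
with equality only at $\vecz=(-1,1,1,1)$. By Lemma~\ref{lem:plane}, the only possible point of $K^Y_1\cap K^N_{1/2}$ is $\vecz$. But the only distribution with marginals $\vecz$ is the point mass at $\vecz$, which violates~\eqref{eq:no} at $p=1$. So the two sets are disjoint and Theorem~\ref{thm:cgsv} applies.
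\end{proof}

\subsection{Weak monarchy functions}
Here we need only an estimate of the Chow vector.

\begin{lemma}\label{lem:ratio}
Let $2\leq j\leq k-2$ with $k+j$ even. Then $\vecc(\wmon_{k,j})$ is a positive multiple of $(\lambda,1,\ldots,1)$, where $\lambda\geq j+\frac{j^3-j}{3k}$. If $k\geq j^3$, then also $\lambda<j+1$.
\end{lemma}

\thmweak*
\begin{proof}
(i) By Lemma~\ref{lem:ratio}, $|\lambda-j|<1$. A satisfying $\vecx$ has $jx_1+x_2+\cdots+x_k\geq1$, and therefore $\lambda x_1+x_2+\cdots+x_k>0$. Corollary~\ref{cor:hast} applies.

(ii) Let $R=j^3/k\geq12$. From $j+2\leq k\leq j^3/12$ we get $j\geq5$ and $k\geq7$, so Lemma~\ref{lem:ratio} gives $\lambda-j\geq0.3R$. Put $\theta=1/(\lambda-j)$. Then
\[
0<\theta<\frac13\qquad\text{and}\qquad(j\theta)^2\leq\frac{j^2}{0.09R^2}=\frac{k}{0.09Rj}\leq\frac k5 .
\]
Sample $x_1$ with mean $-\theta$, and then sample the citizens uniformly subject to $jx_1+x_2+\cdots+x_k=1$. This is possible for both values of $x_1$, because $j+1\leq k-1$ and $k+j$ is even. The marginals $\vecmu=(-\theta,\nu,\ldots,\nu)$ lie in $K^Y_1$ and satisfy $(k-1)\nu=1+j\theta=\lambda\theta$. So $\vecmu$ is orthogonal to the Chow vector, and
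\[
\|\vecmu\|_2^2=\theta^2+\frac{(1+j\theta)^2}{k-1}\leq\frac19+\frac{2+2k/5}{k-1}\leq\frac19+\frac45<1 .
\]
Lemma~\ref{lem:ball} and Theorem~\ref{thm:cgsv} finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
Let $P(s)=P(-s)$ be the probability that $k-2$ uniform signs sum to $s$. For a monotone predicate $f$, the entry $c_i(f)$ is half the probability that flipping $x_i$ changes $f$. For a citizen this probability is $P(j)>0$. For the president it is the probability that the sum of the citizens lies in the $j$-element set $T=\{1-j,3-j,\ldots,j-1\}$. Thus
\begin{equation}\label{eq:lambda}
\lambda=\sum_{t\in T}\frac{P(t-1)+P(t+1)}{2P(j)} .
\end{equation}
For $0\leq r\leq j-2$ with $r\equiv j\pmod2$,
\[
\frac{P(r)}{P(r+2)}=\frac{k+r}{k-2-r}\geq1+\frac{2(r+1)}{k}
\qquad\text{and}\qquad
\frac{P(r+2)}{P(r)}\geq1-\frac{2(r+1)}{k}.
\]
Let $|s|\leq j$ with $s\equiv j\pmod 2$. Multiply these inequalities over $r=|s|,|s|+2,\ldots,j-2$. Since $\sum_r2(r+1)=(j^2-s^2)/2$, we obtain
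\[
\frac{P(s)}{P(j)}\geq1+\frac{j^2-s^2}{2k}
\qquad\text{and, if $k\geq j^3$,}\qquad
\frac{P(j)}{P(s)}\geq1-\frac{j^2}{2k}\geq1-\frac1{2j}.
\]
Substitute these bounds into~\eqref{eq:lambda}. Using $\sum_{t\in T}t^2=(j^3-j)/3$, the first gives
\[
\lambda\geq j+\sum_{t\in T}\frac{j^2-1-t^2}{2k}=j+\frac{j^3-j}{3k}.
\]
The second gives $\lambda\leq2j^2/(2j-1)<j+1$.
\end{proof}

\end{document}
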